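\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Het}{\mathrm{H}_{\mathrm{\acute{e}t}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LPBr}{LPBr}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{subsubsection}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheoremstyle{para}{}{}{}{}{}{.}{ }{\textbf{\thmnumber{#2}}\thmnote{ (#3)}}
\theoremstyle{para}
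\newtheorem{pg}[subsubsection]{}

\begin{document}

\title[Twisted vector bundles of infinite rank]{A direct construction of twisted vector bundles of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Jong, Lieblich and Shin that every $\G_m$-gerbe over an algebraic space with the resolution property, or over a suitable quotient of such a space, carries a twisted vector bundle of countable positive rank. The bundle is written down globally as a single colimit, and an elementary factorization shows that this colimit is locally a direct sum of projective modules. The argument needs no reduction to the affine case, no gluing, and no form of Bass's theorem on big projective modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An Azumaya algebra on a quasi-compact scheme $X$ determines a torsion class in $\Het^2(X,\G_m)$, and Grothendieck asked whether every torsion class arises in this way. Gabber proved that it does if $X$ has an ample line bundle \cite{dJ}. There are non-separated counterexamples \cite{EHKV}, and the separated case is open; see \cite{GHM} for a recent account.

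A class comes from an Azumaya algebra exactly when its $\G_m$-gerbe carries a $1$-twisted vector bundle of finite positive rank. De Jong, Lieblich and Shin \cite{dJLS} asked what happens if the rank may be infinite. For an algebraic space $X$ they introduced the set
\[ \LPBr(X) \subseteq \Het^2(X,\G_m) \]
of classes whose gerbe carries a countably generated, locally projective, $1$-twisted sheaf of positive rank. Such classes need not be torsion. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.0.1]{dJLS}}] \label{main}
We have $\LPBr(X) = \Het^2(X,\G_m)$ for every algebraic space $X$ of one of the following kinds.
\begin{enumerate}
\item[(i)] $X$ is quasi-compact and quasi-separated and has the resolution property.
\item[(ii)] $X$ has an ample family of line bundles.
\item[(iii)] $X$ is a separated algebraic surface over a field.
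\item[(iv)] $X = Y/G$, where $Y$ is an algebraic space over a scheme $S$ and is of kind \textup{(i)}, \textup{(ii)} or \textup{(iii)}, and $G$ is an affine, flat, finitely presented $S$-group scheme with geometrically irreducible fibers which acts freely on $Y$.
\end{enumerate}
\end{theorem}

The resolution property asks that every quasi-coherent sheaf of finite type be a quotient of a vector bundle of finite rank. The finiteness conditions in (i) are implicit in the introduction of \cite{dJLS} and are spelled out in \cite[3.1.9(e)]{dJLS}.

The original proof, which is the only one we know of, has three stages. It first reduces to a Zariski-locally trivial class on an affine scheme, using the Totaro--Gross theorem \cite{Tot,Gro17}, the Jouanolou--Thomason trick, a finite flat cover, and the theorems of Raynaud--Gruson on purity and on descent of projectivity. It then establishes a twisted form of Bass's theorem \cite{Bas}, by way of Mittag-Leffler systems, Wedderburn's theorem and an Eilenberg swindle. Finally it uses this uniqueness statement to glue local bundles by induction.

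We replace all three stages by one formula. Suppose we are in case (i). On the gerbe it is easy to find sheaves $\mc{M}$ and $\mc{N}$ of finite type, respectively $1$-twisted and $(-1)$-twisted, with a surjective pairing $\mc{M} \otimes \mc{N} \to \mc{O}$. The sheaf $\mc{M} \otimes \mc{N}$ is untwisted, so there are a vector bundle $\mc{W}$ on $X$ and a surjection $\mc{W}^{\vee} \to \mc{M} \otimes \mc{N}$. The pairing turns this surjection into a map $t : \mc{M} \to \mc{W} \otimes \mc{M}$, and the bundle we want is
\begin{equation} \label{formula}
\mc{E} := \colim \bigl( \mc{M} \xrightarrow{\ t\ } \mc{W} \otimes \mc{M} \xrightarrow{1 \otimes t} \mc{W}^{\otimes 2} \otimes \mc{M} \xrightarrow{1 \otimes t} \dotsb \bigr).
\end{equation}
The terms need not be flat and the maps need not be injective. Locally, however, $t$ factors through $\mc{W}$ in such a way that $\mc{E}$ becomes the colimit of a sequence of \emph{split injections} $\mc{W} \to \mc{W}^{\otimes 2} \to \dotsb$. This is Lemma \ref{local}, the main new point of the paper. The same formula handles case (iv), with $\mc{W}$ the pushforward of a vector bundle on $Y$.

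Beyond the formalism of twisted sheaves, cases (i) and (ii) use two general facts: Noetherian approximation, and the fact that a quasi-coherent sheaf on a Noetherian stack is the union of its coherent subsheaves. Both are also used in \cite{dJLS}, the first for affine schemes. Cases (iii) and (iv) each need one more input, the same one as in \cite{dJLS}: respectively, the resolution property of surfaces and the purity criterion of Raynaud--Gruson.

Several ingredients come from earlier work. The pair $(\mc{M},\mc{N})$ was constructed by Heinloth and Schr\"oer \cite{HS}, for whom $\mc{M} \otimes \mc{N}$ is a possibly non-unital algebra representing the class in Taylor's bigger Brauer group \cite{Tay}. We include their short argument. The idea of iterating a column of generators of this algebra comes from Whitehead's theorem \cite{Whi} that an idempotent ideal which is finitely generated on one side is the trace of a projective module; compare the proof of \cite[Proposition 2.4]{HP}. Lastly, the untwisted case of \eqref{formula} with $\mc{M} = \mc{N} = \mc{O}_X$, and $\mc{W}$ a sum of copies of an ample line bundle, appears in \cite[4.2.2]{dJLS} as a source of very positive vector bundles.

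\begin{pg}[Outline]
In Section \ref{sec-pairings} we fix terminology and construct $\mc{M}$ and $\mc{N}$. We compute the colimit over a ring in Section \ref{sec-local}, find $\mc{W}$ in Section \ref{sec-spanning}, and deduce Theorem \ref{main} in Section \ref{sec-proof}.
\end{pg}

\section{Twisted sheaves and surjective pairings} \label{sec-pairings}

\subsection{Terminology}

All sheaves of modules are quasi-coherent, ``locally'' refers to the \'etale topology, and ``qcqs'' means quasi-compact and quasi-separated.

\begin{definition}[{\cite[2.1.1]{dJLS}}]
A sheaf is \emph{locally projective} if it is locally a direct summand of a free module. Such a sheaf is \emph{countably generated} if it is locally a quotient of $\mc{O}^{\oplus \N}$, and has \emph{positive rank} if it locally surjects onto $\mc{O}$.
\end{definition}

\begin{pg}
We view a $\G_m$-gerbe $\ms{X} \to X$ as an algebraic stack. A sheaf on $\ms{X}$ is \emph{$n$-twisted} if the inertia $\G_m$ acts on it by the character $u \mapsto u^n$. Twists add under tensor product, and pullback identifies sheaves on $X$ with $0$-twisted sheaves on $\ms{X}$. If $\ms{X} \to X$ has a section, then $\ms{X}$ carries a $1$-twisted line bundle. For these basic facts see \cite[3.1.1]{Lie}.

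By a \emph{chart} we mean a morphism $\Spec A \to \ms{X}$ whose composition with $\ms{X} \to X$ is \'etale. Charts are smooth and cover $\ms{X}$, and the local properties above are tested on them.
\end{pg}

\subsection{Existence of a surjective pairing}

The Noetherian case of the next lemma, with essentially this argument, is contained in the proof of \cite[Theorem 3.1]{HS}.

\begin{lemma}[Heinloth--Schr\"oer] \label{pairing}
Let $\ms{X}$ be a $\G_m$-gerbe over a qcqs algebraic space $X$. There exist a $1$-twisted sheaf $\mc{M}$ and a $(-1)$-twisted sheaf $\mc{N}$, both of finite type, and a surjection $\mc{M} \otimes \mc{N} \to \mc{O}_{\ms{X}}$.
\end{lemma}

\begin{proof}
By Noetherian approximation \cite[1.2.2]{CLO}, $X$ is a cofiltered limit, with affine transition maps, of algebraic spaces $X_i$ of finite presentation over $\Z$. We have $\Het^2(X,\G_m) = \colim \Het^2(X_i,\G_m)$. (For schemes see \cite[09YQ]{SP}; the general case follows from the \v{C}ech spectral sequence of an \'etale cover of some $X_i$ by an affine scheme.) Thus $\ms{X}$ comes from some $X_i$. The conclusion is preserved by pullback, so we may assume that $X$ is Noetherian.

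Choose an affine scheme $U$ and an \'etale surjection $U \to X$ over which $\ms{X}$ has a section. Let $\pi : \ms{X}_U \to \ms{X}$ be the projection and let $\mc{L}$ be a $1$-twisted line bundle on $\ms{X}_U$. The map $\pi$ is quasi-compact, \'etale and separated. In particular its diagonal is open and closed, so flat base change exhibits $\mc{L}$ as a direct summand of $\pi^{*}\pi_{*}\mc{L}$.

Like any quasi-coherent sheaf on a Noetherian algebraic stack, the $1$-twisted sheaf $\pi_{*}\mc{L}$ is the filtered union of its coherent subsheaves \cite[15.4]{LMB}. Hence $\pi^{*}\mc{M} \to \mc{L}$ is surjective for some coherent $\mc{M} \subseteq \pi_{*}\mc{L}$. Then $\mc{M}$ locally surjects onto $\mc{O}$, so the evaluation map $\mc{M} \otimes \mc{M}^{\vee} \to \mc{O}_{\ms{X}}$ is surjective. Take $\mc{N}$ to be the coherent sheaf $\mc{M}^{\vee}$.
\end{proof}

\section{Building twisted vector bundles from pairings}

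\subsection{The colimit over a ring} \label{sec-local}

\begin{definition}
Let $W$ and $H$ be modules over a ring $A$ and let $\theta \in W \otimes H$. The \emph{coefficients} of $\theta$ are the elements $(\lambda \otimes 1)(\theta)$ for $\lambda \in \Hom_A(W,A)$. They form a submodule of $H$, and we say that $\theta$ \emph{spans} $H$ if this submodule is all of $H$. This condition is preserved by any base change $A \to A'$.

For sheaves $\mc{W}$ and $\mc{H}$ on an algebraic space, a global section of $\mc{W} \otimes \mc{H}$ \emph{spans} $\mc{H}$ if it does so on each member of some \'etale covering by affine schemes.
\end{definition}

If $\mc{W}$ is a vector bundle of finite rank, a spanning section is just a surjection $\mc{W}^{\vee} \to \mc{H}$. More general $\mc{W}$ are needed only for case (iv) of the theorem.

\begin{lemma} \label{local}
Let $M$, $N$, $W$ be modules over a ring $A$. Let $M \otimes N \to A$ be a linear map, written $m \otimes g \mapsto g(m)$, such that $h(x) = 1$ for some $x \in M$ and $h \in N$. Suppose that $\theta \in W \otimes M \otimes N$ spans $M \otimes N$. Write $\theta = \sum_i y_i \otimes g_i$ with $y_i \in W \otimes M$ and $g_i \in N$, and define
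\[ \textstyle t : M \to W \otimes M, \qquad t(m) = \sum_i g_i(m)\, y_i . \]
Then there is a decomposition $W \simeq A \oplus C$ such that
\[ \colim \bigl( M \xrightarrow{\ t\ } W \otimes M \xrightarrow{1 \otimes t} W^{\otimes 2} \otimes M \to \dotsb \bigr) \;\simeq\; W \oplus \bigoplus_{n \ge 1} \bigl( W^{\otimes n} \otimes C \bigr). \]
\end{lemma}

\begin{proof}
Set $a := (1 \otimes h) \circ t : M \to W$. We claim that every $g \in N$, viewed as a linear form on $M$, factors through $a$. Since $x \otimes g$ is a coefficient of $\theta$, there is a $\lambda : W \to A$ with $(\lambda \otimes 1)(t(m)) = g(m)x$ for all $m$. Applying $h$ gives $\lambda(a(m)) = g(m)$, as claimed.

Applying the claim to $h$ and to the $g_i$, we obtain maps $c : W \to A$ and $b : W \to W \otimes M$ with $h = ca$ and $t = ba$. The splitting $M = Ax \oplus \ker h$ gives a decomposition $W \otimes M = W \oplus (W \otimes \ker h)$ whose first projection is $1 \otimes h$. The first component of $t$ is $a$, so the equation $t = ba$ survives if we replace the first component of $b$ by $\id_W$. Having done so, we have
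\begin{equation} \label{identities}
t = ba, \qquad h = ca, \qquad (1 \otimes h)\, b = \id_W .
\end{equation}
Since $c(a(x)) = 1$, we have $W \simeq A \oplus C$ with $C := \ker c$.

By the first identity in \eqref{identities}, our system consists of every other term of
\[ M \xrightarrow{\ a\ } W \xrightarrow{\ b\ } W \otimes M \xrightarrow{1 \otimes a} W^{\otimes 2} \xrightarrow{1 \otimes b} W^{\otimes 2} \otimes M \xrightarrow{1 \otimes a} W^{\otimes 3} \to \dotsb . \]
So it has the same colimit as $W \to W^{\otimes 2} \to W^{\otimes 3} \to \dotsb$. The other two identities give $(1 \otimes c)(1 \otimes a)\, b = \id_W$. Tensoring on the left with $W^{\otimes (n-1)}$, we see that the transition map $W^{\otimes n} \to W^{\otimes n} \otimes W$ has the retraction $1 \otimes c$. It is therefore a split injection with complement $W^{\otimes n} \otimes C$, and the lemma follows.
\end{proof}

\begin{example}
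Let $I \subset A$ be an ideal, let $M = A \oplus A/I$ with its standard generators $e_1,e_2$, and let $N = Ah$, where $h$ is the first projection. We may take $W = A^{\oplus 2}$ and $t(m) = (h(m)e_1, h(m)e_2)$. The $n$th term of the system contains $2^n$ copies of $A/I$, all of which die at the next step, and the colimit is free.
\end{example}

\subsection{Existence of spanning sections} \label{sec-spanning}

For case (iv) we follow \cite[3.1.8]{dJLS} in applying the purity criterion to a torsor.

\begin{theorem}[{Raynaud--Gruson \cite[I, 3.3.5]{RG}, \cite[05MD]{SP}}] \label{purity}
Let $A \to B$ be a flat ring map of finite presentation. Suppose that, whenever $A'$ is the henselization of a local ring of $A$, every associated point of every fiber of $\Spec (B \otimes_A A') \to \Spec A'$ specializes to a point of the closed fiber. Then $B$ is a projective $A$-module.
\end{theorem}

\begin{lemma} \label{spanning}
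Let $X$ be as in Theorem \ref{main}. Then $X$ is qcqs, and for every sheaf $\mc{H}$ of finite type on $X$ there exist a countably generated locally projective sheaf $\mc{W}$ and a section $\theta \in \Gamma(X, \mc{W} \otimes \mc{H})$ which spans $\mc{H}$.
\end{lemma}

\begin{proof}
(i): Take a surjection $\mc{W}^{\vee} \to \mc{H}$ with $\mc{W}$ a vector bundle of finite rank.

(ii): Here $X$ is a qcqs scheme covered by finitely many affine opens $X_s$, where $s$ is a section of a line bundle $\mc{L}_s$. After multiplication by a power $s^n$, generators of $\mc{H}$ over $X_s$ extend to maps $\mc{L}_s^{\otimes -n} \to \mc{H}$ on $X$. So (i) applies.

(iii): A separated two-dimensional scheme of finite type over a field has the resolution property by Gross \cite[\S 5]{Gro12}, and Mathur \cite{Mat} extended this to algebraic spaces. So (i) applies.

(iv): By the above, $Y$ is qcqs and has the resolution property. The quotient map $p : Y \to X$ is a $G$-torsor, hence affine, faithfully flat and of finite presentation. Thus $X$ and $Y \times_X Y$ are quasi-compact. As $Y \times Y$ is quasi-separated, the map $Y \times_X Y \to Y \times Y$ is quasi-compact. This map is an fppf base change of the diagonal of $X$, so $X$ is qcqs.

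Choose a vector bundle $\mc{V}$ of finite rank on $Y$ and a surjection $\mc{V}^{\vee} \to p^{*}\mc{H}$. Set $\mc{W} := p_{*}\mc{V}$. Since $p$ is affine, the surjection is an element
\[ \theta \in \Gamma(Y, \mc{V} \otimes p^{*}\mc{H}) = \Gamma(X, \mc{W} \otimes \mc{H}). \]
We check the required properties over an affine scheme $\Spec A$ \'etale over $X$. Let $\Spec B$ be its pullback to $Y$, and write $V$, $W$, $H$ for the corresponding modules.

Each geometric fiber of $p$ is isomorphic to an irreducible algebraic group over an algebraically closed field. Such a group has no embedded components, since their union is a proper closed subset stable under translations. So in each fiber of any base change of $A \to B$, the generic point is the only associated point. Over a local base it specializes into the (nonempty) closed fiber, by going-down. By Theorem \ref{purity}, $B$ is a projective $A$-module, and it is countably generated because it is an $A$-algebra of finite type. Hence $W$, a direct summand of some $B^{\oplus r}$, is projective and countably generated.

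Finally let $Q$ be the quotient of $H$ by the coefficients of $\theta$. The image of $\theta$ in $W \otimes_A Q$ has no nonzero coefficient, so it vanishes, $W$ being a summand of a free module. But under the identification $W \otimes_A Q = \Hom_B(V^{\vee}, B \otimes_A Q)$ this image is a surjection. Thus $B \otimes_A Q = 0$, and $Q = 0$ by faithful flatness.
\end{proof}

\subsection{Proof of the main theorem} \label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ms{X} \to X$ be a $\G_m$-gerbe. By Lemma \ref{spanning}, $X$ is qcqs, so we may choose $\mc{M}$ and $\mc{N}$ as in Lemma \ref{pairing}. The sheaf $\mc{M} \otimes \mc{N}$ is $0$-twisted, so it is a sheaf of finite type on $X$. Lemma \ref{spanning} gives a countably generated locally projective sheaf $\mc{W}$ on $X$ and a section $\theta$ of $\mc{W} \otimes \mc{M} \otimes \mc{N}$ which spans $\mc{M} \otimes \mc{N}$. Let $t$ be the composition
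\[ \mc{M} \xrightarrow{\theta \otimes 1} \mc{W} \otimes \mc{M} \otimes \mc{N} \otimes \mc{M} \longrightarrow \mc{W} \otimes \mc{M}, \]
where the second map pairs the last two factors. Define $\mc{E}$ by \eqref{formula}. It is a colimit of $1$-twisted sheaves, hence $1$-twisted.

Cover $\ms{X}$ by charts $\Spec A$ on which $\theta$ spans and $\mc{W}$ is given by a countably generated projective module $W$. On such a chart the values $h(x)$ of the pairing generate the unit ideal. Passing to the Zariski covering that they define and rescaling $x$, we may assume that $h(x) = 1$ for some $x$ and $h$. Restriction to a chart commutes with tensor products and colimits, so Lemma \ref{local} shows that $\mc{E}$ restricts to
\[ W \oplus \bigoplus_{n \ge 1} \bigl( W^{\otimes n} \otimes C \bigr), \qquad \text{where } W \simeq A \oplus C . \]
This module is projective and countably generated, and it surjects onto $A$. Hence $[\ms{X}] \in \LPBr(X)$.
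\end{proof}

\begin{remark}
The proof also yields locally \emph{free} twisted sheaves, with no Noetherian hypothesis (compare \cite[2.2.10]{dJLS}). In cases (i)--(iii) the module $C$ is finite projective, hence free after shrinking the chart, so $\mc{E}$ itself is locally free. In case (iv) one can take $\mc{E}^{\oplus \N}$, by the usual swindle. Indeed, let $P$ be its restriction to a chart as above and let $F := A^{\oplus \N}$. Each of $P$ and $F$ is a summand of the other and is isomorphic to its own double, so $P \simeq P \oplus F \simeq F$.
\end{remark}

\begin{remark}
The group $G$ serves only to make $p_{*}\mc{O}_Y$ locally projective. The same proof therefore applies whenever $X$ receives a surjective, affine, finitely presented morphism $p$ with this property from a qcqs algebraic space $Y$ with the resolution property.
\end{remark}

\end{document}
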